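\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
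\numberwithin{equation}{section}

\begin{document}

\title{The small elasticity limit of Landau--de Gennes flows\\ with moving point defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Beris--Edwards equations, which couple the Landau--de Gennes energy to a viscous fluid, in a bounded three-dimensional domain as the elastic constant $L$ tends to zero. We justify the passage to the Ericksen--Leslie equations in the presence of moving hedgehog defects. For initial data with any finite number of hedgehogs, arbitrary Leray--Hopf solutions converge along subsequences, strongly in the energy space, on a time interval independent of $L$. The limit is continuous away from finitely many H\"older continuous defect trajectories. Near the ground states the result is global in time. In a spherical droplet with normal anchoring it applies to all initial data after a waiting time logarithmic in their energy, and exactly one defect survives. Nothing is assumed about the structure or the stability of the defect cores.
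\end{abstract}

\section{Introduction}

A nematic liquid crystal can be described by a unit vector field, as in the Oseen--Frank theory, or by a field of symmetric traceless matrices, as in the Landau--de Gennes theory. The two descriptions differ most at defects. A point defect is a discontinuity of the vector field, while the matrix field resolves it in a core of size about $\sqrt L$, where $L$ is the elastic constant. One would like to know that the simpler theory is still the limit of the richer one as $L\to0$, defects included.

For energy minimizers this is known. Majumdar and Zarnescu \cite{MZ} proved strong convergence to a minimizing harmonic map. Nguyen and Zarnescu \cite{NZ} showed that the convergence is smooth in the interior away from the finitely many defects, and they found the first order correction when there are none. Further information near the defects was obtained in \cite{GZ,FWW}.

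In a real sample the defects move, and they set the fluid in motion. The two theories then become the Beris--Edwards system \cite{BE} and the Ericksen--Leslie system. Wang, Zhang and Zhang \cite{WZZ} derived the second from the first by a Hilbert expansion around a smooth solution. Feng, Hong and Mei \cite{FHM} treated strong solutions with more general elastic energies, and Xin and Zhang \cite{XZ} treated weak solutions in two dimensions. Without the fluid, weak convergence to the harmonic map flow was proved in \cite{WWZ}. The three-dimensional hydrodynamic results just quoted need a continuous director. They therefore say nothing about the most familiar experiment, a droplet with normal anchoring, where topology forces a defect at all times.

There are two obstacles. Fields that do not minimize the energy can concentrate it along curves, and this concentration appears as an extra stress in the limit. Lin and Wang \cite{LW} ruled it out, for the Ginzburg--Landau model, by confining the director to a hemisphere, which also rules out defects. An expansion or a higher order energy estimate, on the other hand, would need a stable and nondegenerate core. The minimizing core has not been identified \cite{GZ}, and the radial one is unstable at low temperature \cite{INSZ}.

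We prove the convergence in the presence of point defects by an argument that never looks inside the core. We first pass to a weak limit, allowing a loss of energy, and then prove a regularity theorem for this limit, in the spirit of Leray \cite{Leray} and Brakke \cite{Brakke}. Three facts are used.
\begin{enumerate}[(1)]
\item A concentration curve has at least twice the energy density of a hedgehog. Below that density, almost every time slice is compact and has only hedgehog singularities. Here we follow the slicing method of \cite{LW} and the blow-up analysis of Lin \cite{Lin99}.
\item Near a configuration of hedgehogs the limit energy is approximately quadratic, including in the directions that displace the defects, although these directions do not belong to $H^1$.
\item This expansion and the equations give an approximate identity between any two times. The identity alone forces the scale-invariant dissipation to decay, and the decay keeps the density below the threshold in (1) at all scales.
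\end{enumerate}
The third step is the main new point. It uses neither a maximum principle, nor a local energy inequality, nor a parabolic monotonicity formula, and it does not differentiate the defect positions in time. We do not address uniqueness of the limit flow or describe collisions of defects, and we work with one elastic constant, as in \cite{NZ}.

Section \ref{s:main} contains the statements, and Section \ref{s:prelim} collects elementary tools. Sections \ref{s:compact}, \ref{s:expansion} and \ref{s:decay} carry out the three steps above. The theorems are proved in Section \ref{s:proofs}.

\section{Notations and main results}\label{s:main}

Let $\Omega\subset\RR^3$ be a smooth bounded domain and $\cS_0$ the space of symmetric traceless $3\times3$ matrices. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and norm of $L^2$. Given $a^2,b^2,c^2>0$, let
\[
f(Q)=-\frac{a^2}{2}\tr Q^2-\frac{b^2}{3}\tr Q^3+\frac{c^2}{4}(\tr Q^2)^2+\mathrm{const},\qquad \min_{\cS_0}f=0 .
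\]
The zero set of $f$ is the limit manifold $\cS_*=\iota(\Sph^2)$, where
\[
\iota(n)=s_+\Big(n\otimes n-\frac13\Id\Big),\qquad s_+=\frac{b^2+\sqrt{b^4+24a^2c^2}}{4c^2}.
\]
We fix a smooth $Q_b:\partial\Omega\to\cS_*$, which is the trace of every configuration $Q$ on $\Omega$. The energy and the molecular field are
\[
F_L[Q]=\int_\Omega e_L(Q),\qquad e_L(Q)=\frac12|\nabla Q|^2+\frac1Lf(Q),\qquad H=\Delta Q-\frac1Lf'(Q).
\]
For $L=0$ we require $Q\in\cS_*$ and omit $f$, so that $F_0$ is the one-constant Oseen--Frank energy. The part of $\Delta Q$ tangent to $\cS_*$ is then denoted by $\tau(Q)$.

With $\eta,\Gamma>0$ and $\xi\in\RR$, the Beris--Edwards system reads
\begin{equation}\label{BE}
\begin{aligned}
&\partial_tQ+u\cdot\nabla Q-S(Q)\nabla u=\Gamma H,\\
&\partial_tu+u\cdot\nabla u-\eta\Delta u+\nabla P=-\dv\big(\nabla Q\odot\nabla Q+S(Q)^*H\big),\qquad \dv u=0,
\end{aligned}
\end{equation}
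with $u=0$ and $Q=Q_b$ on $\partial\Omega$. Here $(\nabla Q\odot\nabla Q)_{ij}=\partial_iQ:\partial_jQ$ and, if $D$ and $W$ are the symmetric and skew parts of $\nabla u$,
\[
S(Q)\nabla u=(\xi D+W)(Q+\tfrac13\Id)+(Q+\tfrac13\Id)(\xi D-W)-2\xi(Q+\tfrac13\Id)\tr(QD).
\]

A \emph{Leray--Hopf solution} is a weak solution $(u,Q)$ which is weakly continuous from $[0,\infty)$ to $L^2\times H^1$, belongs to $L^2_{\rm loc}([0,\infty);H^1_0\times H^2)$, and satisfies the strong energy inequality. By this we mean that there is a function $E(t)\ge\frac12\|u(t)\|^2+F_L[Q(t)]$, with equality for $t=0$ and almost every $t$, such that
\begin{equation}\label{EI}
E(t)+\int_s^t\big(\eta\|\nabla u\|^2+\Gamma\|H\|^2\big)\le E(s)\qquad(0\le s\le t).
\end{equation}
Global weak solutions are constructed by a Galerkin method in \cite{ADL}. As usual, \eqref{EI} follows because the energies of the approximations converge at almost every time.

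The \emph{Ericksen--Leslie system} is \eqref{BE} with the definition of $H$ replaced by
\begin{equation}\label{EL}
Q\in\cS_*,\qquad H-\tau(Q)\ \text{is normal to $\cS_*$ at $Q$}.
\end{equation}
The normal component of the first equation is then the algebraic relation $\Gamma H^\perp=-(S(Q)\nabla u)^\perp$. For $Q=\iota(n)$, its tangential component is
\[
\partial_tn+u\cdot\nabla n-Wn-\frac{\xi(2+s_+)}{3s_+}\big(Dn-(n\cdot Dn)n\big)=\Gamma(\Delta n+|\nabla n|^2n).
\]
Eliminating $H$ from the second equation gives the full Leslie stress; see \cite{WZZ} for the coefficients.

A \emph{hedgehog} centred at $x_0$ is a map $\iota\big(R\frac{x-x_0}{|x-x_0|}\big)$ with $R\in O(3)$. Put
\[
h(Q,x_0,\rho)=\min_{R\in O(3)}\big\|Q(x_0+\rho x)-\iota(Rx/|x|)\big\|_{H^2(B_2\setminus B_{1/2})}.
\]

\begin{definition}
A map $Q\in H^1(\Omega,\cS_*)$ is a \emph{hedgehog configuration} if there is a finite set $\Sing(Q)\subset\Omega$, the set of its \emph{defects}, such that $Q\in H^2_{\rm loc}(\bar\Omega\setminus\Sing(Q))$, $\tau(Q)\in L^2(\Omega)$, and $h(Q,x_0,\rho)\to0$ as $\rho\to0$ at each defect $x_0$.
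\end{definition}

Any map which is smooth away from finitely many interior points, and equals a hedgehog near each of them, is an example. So is every minimizer of $F_0$: it is smooth away from finitely many interior points \cite{SU1,SU2}, and its tangent maps there are hedgehogs \cite{BCL}.

From now on $(u_k,Q_k)$ are arbitrary Leray--Hopf solutions with $L=L_k\to0$ and energies $E_k$.

\begin{definition}\label{d:conv}
We say that $(u_k,Q_k)$ \emph{converges to a flow with $N$ hedgehogs} on an interval $I$ if there is $(u,Q)\in C(I;L^2\times H^1)$ with the following properties.
\begin{enumerate}[(i)]
\item Uniformly for $t$ in compact subsets of $I$,
\[
\|u_k(t)-u(t)\|+\|Q_k(t)-Q(t)\|_{H^1}+\frac1{L_k}\int_\Omega f(Q_k(t))\to0 .
\]
\item $(u,Q)$ is a weak solution of the Ericksen--Leslie system, and $E=\frac12\|u\|^2+F_0[Q]$ satisfies \eqref{EI} on $I$.
\item There are continuous curves $x_1,\dots,x_N:I\to\Omega$, which never meet and are locally of class $C^{2/3}$ for $t>0$, such that $Q$ is continuous on $\bar\Omega\times I$ away from their graphs. For every $t$, the director of $Q(t)$ has degree $\pm1$ around each $x_l(t)$.
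\item For almost every $t$, $Q(t)$ is a hedgehog configuration with defects $x_l(t)$.
\end{enumerate}
\end{definition}

The first theorem needs no smallness or symmetry of the data.

\begin{thm}\label{T1}
Let $Q_0$ be a hedgehog configuration with $N$ defects and let $u_0\in H^1_0(\Omega,\RR^3)$ be divergence free. There is $T>0$ such that, if
\begin{equation}\label{data}
\|u_k(0)-u_0\|+\|Q_k(0)-Q_0\|_{H^1}+\frac1{L_k}\int_\Omega f(Q_k(0))\to0,
\end{equation}
then a subsequence of $(u_k,Q_k)$ converges to a flow with $N$ hedgehogs on $[0,T]$.
\end{thm}

\begin{remark}
(a) One may take $Q_k(0)=Q_0$, or insert any core of vanishing energy.

(b) By (iv), the elastic force on a small sphere around a defect tends to zero with the radius; see \eqref{stat}. Thus the cores exert no pinning force in the limit.

(c) The equation $L_k^{-1}f'(Q_k)=\Delta Q_k-H_k$ shows that $L_k^{-1}f'(Q_k)$ tends to $(\Delta Q)^\perp+\Gamma^{-1}(S(Q)\nabla u)^\perp$ in distributions. For $u=0$ this is the algebraic relation behind the normal component of the first order term in \cite{NZ}.
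\end{remark}

Near the minimizers studied in \cite{MZ,NZ} the convergence is global in time.

\begin{thm}\label{T2}
Suppose that $Q_b$ has an extension in $H^1(\Omega,\cS_*)$, and that $\limsup_kE_k(0)\le\min F_0+\delta_0$.
\begin{enumerate}[(a)]
\item If $\delta_0>0$ is small, depending only on $\Omega$, $Q_b$ and the material constants, then a subsequence converges to a flow with $N$ hedgehogs on $[1,\infty)$. Here $N$ is the number of defects of some minimizer of $F_0$.
\item If in addition the data are as in Theorem \ref{T1}, $\|\nabla u_0\|+\|\tau(Q_0)\|\le M$, and $\delta_0$ is small depending also on $M$, then the same holds on $[0,\infty)$.
\end{enumerate}
\end{thm}

In a droplet no hypothesis on the data is needed. They may contain any tangle of line defects, or describe a quench from the isotropic phase with energy of order $1/L_k$.

\begin{thm}\label{T3}
Let $\Omega=B_1$ and $Q_b(x)=\iota(x)$. There is $C$, depending only on the material constants, with the following property. If $t_k\ge C\log(2+E_k(0))$, then a subsequence of $(u_k,Q_k)(t_k+\cdot)$ converges on $[0,\infty)$ to a flow with exactly one hedgehog. As $t\to\infty$, this flow tends to $(0,\iota(x/|x|))$ in $L^2\times H^1$, and $x_1(t)\to0$.
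\end{thm}

\section{Preliminaries}\label{s:prelim}

We only use that $S(Q)$ is a linear map whose coefficients are polynomials of degree at most two in $Q$. Multiplying $Q$, $u$ and $t$ by constants, we may therefore assume $2s_+^2=1$. Then $|\nabla\iota(n)|=|\nabla n|$, and the quantity
\[
\Theta(x,\rho)=\frac1\rho\int_{B_\rho(x)\cap\Omega}e_L(Q)
\]
equals $4\pi$ at the centre of a hedgehog. Constants $C,c$ may depend on $\Omega$, $Q_b$, the material constants, and upper bounds for the energy and the number of defects.

We recall some facts from \cite{NZ}. Near $\cS_*$, the quantities $f$, $|f'|^2$ and $\dist(\cdot,\cS_*)^2$ are comparable, and $f''\ge-C|f'|$. A matrix is normal to $\cS_*$ at $Q$ exactly when it commutes with $Q$. For $\cS_*$-valued maps,
\[
\tau(Q)=\Delta Q+M(Q)\big(Q-\tfrac{s_+}{6}\Id\big),\qquad M(Q):=\frac4{s_+^2}\sum_\alpha(\partial_\alpha Q)^2,
\]
and $M(Q)$ commutes with $Q$. If $Q$ and $Q+V$ lie in $\cS_*$, the minimal polynomial and the formula for the normal projection in \cite{NZ} give $V^\perp=-2s_+^{-2}V^2(Q-\frac{s_+}6\Id)$. Since $(Q-\frac{s_+}6\Id)^2=\frac14s_+^2\Id$, integration by parts yields
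\begin{equation}\label{B}
B(Q,Q'):=F_0[Q']-F_0[Q]+\ip{\tau(Q)}{V}=\frac12\int|\nabla V|^2-\tr\big(M(Q)V^2\big),\qquad V=Q'-Q,
\end{equation}
for every hedgehog configuration $Q$ and every $Q'\in H^1(\Omega,\cS_*)$. For a hedgehog $\iota(n)$ centred at $0$ one has $M=4|x|^{-2}(\Id+n\otimes n)$.

Call $Q$ \emph{$L$-admissible} if either $L>0$ and $Q\in H^2$, or $L=0$ and $Q$ is a hedgehog configuration, in which case we set $H=\tau(Q)$ in this section and the next. These notions have obvious local versions, with locally finite sets of defects. Admissible maps satisfy
\begin{equation}\label{stat}
\dv T(Q)=H:\nabla Q\quad\text{in distributions},\qquad T(Q):=\nabla Q\odot\nabla Q-e_L(Q)\Id .
\end{equation}
Indeed, a radial cut-off at distance $\rho$ from a defect produces an error which tends, as $\rho\to0$, to the corresponding term for a hedgehog, and that term vanishes by symmetry.

\begin{lemma}\label{l:mono}
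(a) If \eqref{stat} holds in $B_R(x)$, then for almost every $\rho<R$
\begin{equation}\label{mono}
\partial_\rho\Theta(x,\rho)=\frac1\rho\int_{\partial B_\rho(x)}|\partial_rQ|^2+\frac1{\rho^2}\int_{B_\rho(x)}\Big(\frac2Lf(Q)-H:(y-x)\cdot\nabla Q\Big)dy,
\end{equation}
and $\Theta(x,\rho)^{1/2}+\sqrt{2\rho}\,\|H\|$ is nondecreasing.

(b) If $Q$ is $L$-admissible in $\Omega$, then for $x\in\bar\Omega$ and $\rho\le R\le1$
\[
\Theta(x,\rho)^{1/2}\le\Theta(x,R)^{1/2}+C\sqrt R\,(1+\|H\|).
\]
\end{lemma}

\begin{proof}
Testing \eqref{stat} with $y-x$ gives \eqref{mono}. The term containing $H$ is at most $(2\Theta/\rho)^{1/2}\|H\|$, and (a) follows. In (b) there is the additional term $\rho^{-2}\int_{\partial\Omega\cap B_\rho(x)}(y-x)\cdot T\nu$, where $\nu$ is the outer normal. Since $(y-x)\cdot\nu\ge-C|y-x|^2$ and $Q_b$ is smooth, the integrand is at least $-C(1+\rho^2|\partial_\nu Q|^2)$. Testing \eqref{stat} with an extension of $\nu$ gives $\int_{\partial\Omega}|\partial_\nu Q|^2\le C(1+\|H\|)$. Hence the argument of (a) applies to $\Theta+C\rho(1+\|H\|)$.
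\end{proof}

\begin{lemma}\label{l:small}
There is $\varepsilon_1\in(0,1)$ with the following property. Let $D_\rho$ be either an interior ball $B_\rho(x)$, or $B_\rho(x)\cap\Omega$ with $x\in\partial\Omega$ and $\rho\le\varepsilon_1$. Let $Q$ be $L$-admissible there, with $L\le\varepsilon_1\rho^2$, $\rho\|H\|^2\le1$, and $\Theta\le\varepsilon_1$ for all balls in $B_\rho(x)$ centred in $\bar D_\rho$. Then
\[
\|\nabla^2Q\|_{L^2(D_{\rho/8})}^2+\|\nabla Q\|^2_{L^6(D_{\rho/8})}+\frac1{L^2}\int_{D_{\rho/8}}f(Q)\le\frac C\rho .
\]
\end{lemma}

\begin{proof}
Scale to $\rho=1$, and suppose first that $L>0$. Blow up a ball of radius $\sqrt L$ to unit size. The new map is bounded in $H^1\subset L^6$, so $f'(Q)$ is bounded in $L^2$. By the equation it is bounded in $H^2\subset C^{1/2}$ on a smaller ball. For later use, note that this gives $|Q|\le C$ assuming only $\Theta\le6\pi$. As the integral of $f$ over the unit ball is at most $\varepsilon_1$, the map $Q$ is uniformly close to $\cS_*$ on $D_{1/2}$.

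Put $g=f'(Q)/L$, which vanishes on $\partial\Omega$. Expand $|H|^2=|\Delta Q-g|^2$, integrate the cross term by parts and use $f''\ge-C|f'|$. For any cut-off function $\zeta$ supported in $B_{1/2}(x)$ we get
\[
\int\zeta^2(|\Delta Q|^2+|g|^2)\le C\int\zeta^2(|H|^2+|\nabla Q|^4)+C\int|\nabla\zeta|^2|\nabla Q|^2 .
\]
If $L=0$ there are no defects, because $\varepsilon_1<4\pi$, and this inequality is immediate with $g=0$.

We now use an inequality of Hedberg and Adams \cite{Adams}. If $G\in H^1(\RR^3)$ and $\int_{B_\lambda}|G|^2\le m^2\lambda$ for all balls, then $|G|\le C\lambda\,\mathcal M(\nabla G)+Cm/\lambda$ for all $\lambda>0$, where $\mathcal M$ is the maximal function. Optimizing in $\lambda$ gives $\int|G|^4\le Cm^2\|\nabla G\|^2$. Apply this to cut-offs of $\nabla Q$, extended by reflection across the boundary. With the $H^2$ estimate for the Laplacian we obtain, for $\frac14\le\rho_1<\rho_2\le\frac12$,
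\[
\int_{D_{\rho_1}}|\nabla^2Q|^2+|g|^2\le C\varepsilon_1\int_{D_{\rho_2}}|\nabla^2Q|^2+\frac C{(\rho_2-\rho_1)^4}.
\]
The iteration lemma \cite[Lemma 6.1]{Giusti} and Sobolev's inequality finish the proof.
\end{proof}

The last lemma expresses the minimality and stability of the hedgehog \cite{BCL,Lin87}.

\begin{lemma}\label{l:hedge}
Let $Q$ be a hedgehog centred at the origin.
\begin{enumerate}[(a)]
\item If $V\in H^1(\RR^3,\cS_0)$ and $Q+V\in\cS_*$ a.e., then $\int_{\RR^3}|\nabla V|^2-\tr(M(Q)V^2)\ge0$.
\item There is $C_1$ such that all $Z\in H^1(\Sph^2,\cS_0)$ satisfy
\[
\int_{\Sph^2}|\nabla Z|^2-\tr(M(Q)Z^2)+C_1|Z^\perp|^2\ge-\frac1{16}\int_{\Sph^2}|Z|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $Q=\iota(\omega)$ with $\omega=x/|x|$.

(a) By \cite{BZ}, $Q+V=\iota(n)$ with $n\in H^1_{\rm loc}$. The function $g=n\cdot\omega$ satisfies $1-g^2=|V|^2$. So $|\nabla g|\le2|\nabla V|$ where $|g|\ge\frac12$, while on the remaining set, of finite measure, $|\nabla g|\le|\nabla V|+C/|x|$. Hence $\nabla g\in L^2$, and $g-1\in L^6$ for a suitable choice of the sign of $n$. Thus $\{g<0\}$ has finite measure, and $v=n-\omega\in L^2$. Also $|\nabla v|\le C(|\nabla V|+|v|/|x|)\in L^2$.

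Following \cite{Lin87}, let $J(G)=(\tr G)^2-\tr(G^2)$. Then $J(\nabla n)\le|\nabla n|^2$, with equality for $\omega$, and
\[
J(\nabla n)-J(\nabla\omega)=\dv\big(v\dv(n+\omega)-v\cdot\nabla(n+\omega)\big).
\]
For a radial cut-off $\chi_\rho$ at a large distance $\rho$, it follows that $\int\chi_\rho(|\nabla n|^2-|\nabla\omega|^2)\ge-C_v\rho^{-1/2}$. As in \eqref{B}, and since $\partial_rQ=0$, the left side equals $\int\chi_\rho(|\nabla V|^2-\tr(M(Q)V^2))$. Let $\rho\to\infty$.

(b) Otherwise, letting $C_1\to\infty$, we find by compactness a tangential field $Z=s_+(\omega\otimes Y+Y\otimes\omega)$, $Y\perp\omega$, on which the form is negative. On such a field it equals $\int|DY|^2-|Y|^2$, where $D$ is the covariant derivative. This is nonnegative, because $\int|DY|^2+|Y|^2=\int(\dv Y)^2+(\operatorname{curl}Y)^2\le2\int|DY|^2$.
\end{proof}

\section{Compactness below twice the density of a hedgehog}\label{s:compact}

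In the next statement $6\pi$ could be replaced by any number less than $8\pi$.

\begin{proposition}\label{p:compact}
Let $U\subset\RR^3$ be open, $0\le L_k\to0$, and let $Q_k$ be $L_k$-admissible in $U$, with $H_k$ bounded in $L^2(U)$ and $\Theta_k\le6\pi$ for all balls in $U$. Then, along a subsequence, $f(Q_k)/L_k\to0$ in $L^1_{\rm loc}$ and $Q_k$ converges in $H^1_{\rm loc}$ to a hedgehog configuration $Q$ in $U$. On each compact subset of $U\setminus\Sing(Q)$, the $Q_k$ are eventually bounded in $H^2$. They converge there in $H^2$ if $L_k=0$ and $\|H_k\|\to0$.
\end{proposition}

\begin{proof}
We may assume $Q_k\rightharpoonup Q$ and $e_{L_k}(Q_k)\,dx\rightharpoonup m$. By Lemma \ref{l:mono} the density $\lim_{\rho\to0}m(B_\rho(x))/\rho$ exists, and the set $\Sigma$ where it is at least $\varepsilon_1$ is closed. Near any other point, Lemmas \ref{l:mono} and \ref{l:small} give $H^2$ bounds and $f(Q_k)/L_k\to0$. If $L_k=0$ and $\|H_k\|\to0$, then $\nabla Q_k$ converges there in $L^4$, and so $\Delta Q_k$ converges in $L^2$.

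\smallskip\noindent\underline{Step 1:} $\Sigma$ is locally finite. We adapt an argument of \cite{Lin99}. Suppose that $0\in\Sigma$ is a limit of other points $x_j\in\Sigma$. Rescale by $|x_j|$, rotate, and take a diagonal sequence. We obtain admissible maps $Q_j$ on balls exhausting $\RR^3$, with $L_j\to0$, $\|H_j\|\to0$, $\Theta_j\le6\pi$, and
\[
\Theta_j(0,2)-\Theta_j(0,\tfrac12)\to0,\qquad \liminf_j\Theta_j(e_3,\lambda)\ge\varepsilon_1\quad\text{for all }\lambda>0 .
\]
By \eqref{mono}, $g_j(\rho)=\int_{\partial B_\rho}|\partial_rQ_j|^2+f(Q_j)/L_j$ tends to zero in $L^1(\frac12,\frac32)$. The weak $L^1$ estimate gives radii $\rho_j\to1$ at which the maximal function of $g_j$ tends to zero, and such that $\partial B_{\rho_j}$ contains no defect. Let $\lambda_j$ be the smallest $\lambda$ for which $\max_{\partial B_{\rho_j}}\Theta_j(\cdot,\lambda)=\varepsilon_1/8$. Then $0<\lambda_j\to0$. Rescale by $\lambda_j$ around a maximum point, and rotate the normal of the sphere to $e_3$. The new maps $\hat Q_j$ satisfy $\hat\Theta_j(0,1)=\varepsilon_1/8$ and
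\[
\int_{B_R}|\partial_3\hat Q_j|^2+f(\hat Q_j)/\hat L_j+|\hat H_j|^2\to0\qquad\text{for every }R .
\]
They are uniformly bounded, as noted in the proof of Lemma \ref{l:small}.

If $\hat L_j\ge c>0$ along a subsequence, then $\Delta\hat Q_j\to0$ in $L^2_{\rm loc}$, because $|f'|^2\le Cf$ on bounded sets. So $\hat Q_j$ subconverges in $H^1_{\rm loc}$ to a bounded harmonic function, that is, to a constant. This contradicts $\hat\Theta_j(0,1)=\varepsilon_1/8$.

If $\hat L_j\to0$, the choice of $\lambda_j$ and Lemma \ref{l:small} give strong local convergence in the slab $\{|x_3|<\frac14\}$ to a harmonic map $\phi(x_1,x_2)$ into $\cS_*$. The third component of \eqref{stat} shows that the limit energy measure is invariant under translation in $x_3$. It therefore equals $\frac12|\nabla\phi|^2dx$ on all of $\RR^3$. So $\phi$ is not constant, and the bound $\Theta\le6\pi$ on large balls gives $\frac12\int_{\RR^2}|\nabla\phi|^2\le3\pi$. But $\phi$ lifts to a harmonic map into $\Sph^2$, and finite energies of such maps are multiples of $4\pi$ \cite{LWbook}. This is a contradiction.

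As $m$ has no atoms, the convergence is strong. In particular $Q$ satisfies \eqref{stat}, and $\tau(Q)\in L^2$ is the tangential part of the weak limit of $H_k$.

\smallskip\noindent\underline{Step 2:} Let $x_0\in\Sigma$ and $\rho_j\to0$. By Step 1 applied to a diagonal sequence, $Q(x_0+\rho_j\cdot)$ subconverges in $H^1_{\rm loc}$ to a map which is $H^2$ off a locally finite set. By \eqref{mono} it is homogeneous. Hence it equals $\iota(n(x/|x|))$ for a harmonic map $n:\Sph^2\to\Sph^2$ with energy in $(0,6\pi]$. Such a map is conformal of degree $\pm1$. Equation \eqref{stat} gives $\int_{\Sph^2}x|\nabla n|^2=0$, which forces $n\in O(3)$ \cite{BCL}. The first paragraph of the proof gives convergence in $H^2$ on annuli. Thus $h(Q,x_0,\rho)\to0$.
\end{proof}

Let $\vartheta(Q,R)$ be the least $\vartheta\ge0$ such that, for all $\rho\le R$,
\[
\Theta(x,\rho)^{1/2}\le\sqrt{4\pi}+\vartheta\quad(x\in\bar\Omega),\qquad \Theta(x,\rho)^{1/2}\le\vartheta\quad(x\in\partial\Omega).
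\]
For a hedgehog configuration, Lemma \ref{l:mono} and the compactness of $\bar\Omega$ show that $\vartheta(Q,R)\to0$ as $R\to0$. We call a hedgehog configuration \emph{$K$-regular at scale $r$} if, after dilating the domain to $\Omega/r$,
\begin{enumerate}[(R1)]
\item the defects are at distance at least $20K$ from each other and from the boundary;
\item $h(Q,x_0,\rho)\le1/K$ for every defect $x_0$ and all $\rho\le4K$;
\item $\|\nabla Q\|_{L^6(B_1(x)\cap\Omega/r)}\le10/K$ whenever $\dist(x,\Sing(Q))\ge K/2$.
\end{enumerate}

\begin{proposition}\label{p:regular}
There is a function $K(\sigma)\le1/\sigma$, tending to infinity as $\sigma\to0$, such that for small $\sigma$ every hedgehog configuration with
\[
\vartheta(Q,r/\sigma)\le3\sigma,\qquad r(1+\|\tau(Q)\|^2)\le\sigma^2
\]
is $K(\sigma)$-regular at scale $r$.
\end{proposition}

\begin{proof}
It suffices to fix $K\ge10$ and to obtain (R1)--(R3) eventually along any sequence with $\sigma\to0$. Put $R=r/\sigma$. By Lemmas \ref{l:mono} and \ref{l:small} there are no defects within distance $cR$ of $\partial\Omega$, and there the norm in (R3) is $O(\sigma^{1/2})$.

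Rescale around any sequence of points farther from the boundary, by factors at most $20Kr$. By Proposition \ref{p:compact} a subsequence tends to a hedgehog configuration on $\RR^3$ with $\tau=0$ and $\Theta\le4\pi$. If the limit has a defect, it is homogeneous by \eqref{mono}, so it is a hedgehog. If it has none, it is null-homotopic on all spheres. Its blow-down, which is homogeneous, cannot then be a hedgehog and must be constant. By \eqref{mono} the limit is itself constant.

Centring at defects we obtain (R1) and (R2). For (R3), observe that the centre of a limiting hedgehog is a limit of defects, again for topological reasons. It is therefore at distance at least $K/2$ from the point considered, and the limit has $L^6$ norm of the gradient at most $5/K$ on the unit ball.
\end{proof}

On $\Omega/r$ with $r\le1$ the Sobolev extension constants are uniform. By (R2), (R3) and the inequalities of Sobolev and Hardy, a $K$-regular map satisfies
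\begin{equation}\label{mult}
|\nabla Q|\le\sum_{x_l\in\Sing(Q)}\frac{\sqrt2}{|x-x_l|}+g,\qquad \|g\varphi\|\le\frac CK\|\varphi\|_{H^1},\qquad \big\||\nabla Q|\varphi\big\|\le C\|\varphi\|_{H^1},
\end{equation}
for some function $g$ and all $\varphi\in H^1(\Omega/r)$.

\section{Second order expansion of the limit functional}\label{s:expansion}

Moving a defect by a distance $\delta$ changes the map by about $\delta$ in $L^2$ but by about $\sqrt\delta$ in $H^1$. We show that $B$ is nevertheless almost a positive quadratic form once the defects are aligned. Stability estimates for $x/|x|$ among maps with one singularity appear in \cite{BL}. We need an asymptotic identity for pairs of maps.

In this section the domain is $\Omega/r$, regularity refers to the unit scale, and $K$ is large. Fix a $K$-regular $Q_0$ with defects $x_l$. Let $\mathcal U$ be the set of $K$-regular $Q$ with $\|Q-Q_0\|\le K^{-3}$, and put
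\[
d(Q)=\|Q-Q_0\|+\|\tau(Q)\|+\|\tau(Q_0)\| .
\]

\begin{proposition}\label{p:exp}
There are a positive quadratic form $\fq$ on $H^1_0$ and a Borel map $Z:\mathcal U\to H^1_0$, with $Z(Q_0)=0$, such that for $Q,Q_1,Q_2\in\mathcal U$ and $d=d(Q)$:
\begin{enumerate}[(i)]
\item the defects of $Q$ are points $x_l+\delta_l$ with $|\delta_l|\le C\min\{d,\|Q-Q_0\|^{2/3}\}$;
\item $\fq(Z(Q))\le Cd^2$ and $\|\nabla(Q-Q_0)\|^2\le C(d+d^2)$;
\item for $K^{-1}\le\lambda\le1$ one can write $Q-Q_0=V_1+V_2$ with $\|V_1\|+\lambda\|\nabla V_2\|\le C\lambda^{1/2}d$;
\item $\big|2B(Q_1,Q_2)-\fq\big(Z(Q_2)-Z(Q_1)\big)\big|\le CK^{-1/2}\big(d(Q_1)+d(Q_2)\big)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent\underline{Step 1:} Alignment. Let $x$ be a defect of one of $Q,Q_0$, and let $\lambda$ be the minimum of $1$ and its distance to the defects of the other. On $B_{c\lambda}(x)$ the first map is close to a hedgehog, and the second is nearly constant by (R2) or (R3). So $\lambda^3\le C\|Q-Q_0\|^2$. This matches the defects, with $\delta:=\max|\delta_l|\le C\|Q-Q_0\|^{2/3}\le CK^{-2}$. Take $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and set
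\[
\Phi(x)=x+\sum_l\chi\Big(\frac{x-x_l}K\Big)\delta_l,\qquad Z=Z(Q)=Q\circ\Phi-Q_0 .
\]
The same matching shows that $Z$ is continuous for the $L^2$ distances, hence Borel.

Let $\psi$ be supported in $\bigcup B_{3K}(x_l)$ with $|\psi|+K|\nabla\psi|\le C\delta$, and let $G=Q'(\cdot-\psi)-Q'$ for some $Q'\in\mathcal U$. Let $D_\lambda$ be the $\lambda$-neighbourhood of $\Sing(Q')$, with $C'\delta\le\lambda\le4K$ and $C'$ large. On a dyadic annulus of radius $\rho$, the $L^2$ norms of $\nabla Q'$ and $\nabla^2Q'$ are $O(\rho^{1/2})$ and $O(\rho^{-1/2})$. Summing over annuli, and estimating each term separately on $D_{C'\delta}$, we get
\begin{equation}\label{shift}
\begin{gathered}
\|G\|_{L^2(D_\lambda)}\le C\delta\lambda^{1/2},\qquad \|\nabla G\|_{L^2(D_\lambda^c)}\le C\delta\lambda^{-1/2},\\
\|\nabla G\|^2\le C\delta,\qquad \|G+\psi\cdot\nabla Q'\|\le C\delta^{3/2}.
\end{gathered}
\end{equation}
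On a unit annulus around $x_l$, the difference $Z-(Q-Q_0)=Q\circ\Phi-Q$ equals $\delta_l\cdot\nabla Q$ up to $O(|\delta_l|^2)$ in $L^2$, so its norm is at least $c|\delta_l|$. By Hardy's inequality and \eqref{shift},
\begin{equation}\label{delta}
\delta\le C(d+\|\nabla Z\|),\qquad \|Z\|\le d+C\delta K^{1/2}.
\end{equation}

\smallskip\noindent\underline{Step 2:} With $\rho=|x-x_l|$, we claim that
\begin{equation}\label{cubic}
\int_{B_K(x_l)}\frac{|Z|^3}{\rho^2}\le CK^{-1/2}\|\nabla Z\|^2 .
\end{equation}
Let $\beta(\rho)=\max_{\partial B_\rho(x_l)}|Z|$. On each dyadic annulus, $Z$ is uniformly within $C/K$ of a difference of two hedgehogs, and such differences lie in a finite-dimensional space. Hence $\beta$ changes by at most $C/K$ on each dyadic interval, $\beta(1)\le C/K$, and the quadratic mean of $Z$ on the sphere is at least $c\beta-C/K$. Let $\rho_*\le K$ be the largest radius with $\beta(\rho_*)\ge K^{-1/2}$, or $0$ if there is none. Then $\rho_*\le e^{-c\sqrt K}$, and $\beta\ge\frac12K^{-1/2}$ on $[\rho_*,K^2\rho_*]$ if $\rho_*>0$. So $K\rho_*\le C\int|Z|^2/\rho^2$. The integral in \eqref{cubic} is at most $C\rho_*+K^{-1/2}\int|Z|^2/\rho^2$, and Hardy's inequality proves the claim.

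\smallskip\noindent\underline{Step 3:} The form. Write $Q_0=\iota(n_0)$ pointwise, take normal parts at $Q_0$, and define
\[
\fq(Z)=\|\nabla Z\|^2+\frac{C_2}{K^2}\|Z\|^2-\sum_l\int_{B_K(x_l)}\frac{4\tr((\Id+n_0\otimes n_0)Z^2)-C_1|Z^\perp|^2}{|x-x_l|^2}.
\]
By (R2), Lemma \ref{l:hedge}(b) applies on every sphere around $x_l$ of radius at most $K$, with $\frac18$ in place of $\frac1{16}$. Hardy's inequality with a cut-off gives
\[
\int_{B_{2K}(x_l)}|\partial_\rho Z|^2+CK^{-2}|Z|^2\ge\frac3{16}\int_{B_K(x_l)}\frac{|Z|^2}{\rho^2}.
\]
For a suitable $C_2$ we get $\fq(Z)\ge\frac1{16}\sum_l\int_{B_K(x_l)}|Z|^2/\rho^2$, and then $\fq(Z)\ge c\|\nabla Z\|^2$, for all $Z\in H^1_0$.

\smallskip\noindent\underline{Step 4:} Expansion. Use indices $1,2$ for the objects attached to $Q_1,Q_2$, and let $\delta$ be the largest of their displacements. Put
\[
\Psi=\Phi_2\circ\Phi_1^{-1},\qquad \psi=x-\Psi^{-1}(x),\qquad W=Q_2\circ\Psi-Q_1=(Z_2-Z_1)\circ\Phi_1^{-1}.
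\]
A change of variables gives $F_0[Q_2\circ\Psi]=F_0[Q_2]+\int T(Q_2):\nabla\psi+O(\delta^2/K)$. Using \eqref{stat} for $Q_1$, we find
\begin{multline*}
B(Q_1,Q_2)=B(Q_1,Q_2\circ\Psi)-\int\big(T(Q_2)-T(Q_1)\big):\nabla\psi\\
+\ip{\tau(Q_1)}{Q_2-Q_2\circ\Psi+\psi\cdot\nabla Q_1}+O(\delta^2/K).
\end{multline*}
Now $Q_2=(Q_1+W)(\cdot-\psi)$, and $\nabla\psi$ is supported at distance at least $K$ from the defects. By \eqref{shift}, the second term is at most $CK^{-1/2}\delta(\delta+\|\nabla W\|)$ in absolute value, and the third at most $C\|\tau(Q_1)\|(\delta^{3/2}+\delta\|\nabla W\|)$.

By \eqref{B}, $2B(Q_1,Q_2\circ\Psi)=\int|\nabla W|^2-\tr(M(Q_1)W^2)$. We change variables by $\Phi_1$, which is a translation on each $B_K(x_l)$, and compare with $\fq(Z_2-Z_1)$.
\begin{itemize}
\item The gradient term changes by a factor $1+O(\delta/K)$.
\item Outside the balls $B_K(x_l)$ the potential term is $O(K^{-2}\|W\|_{H^1}^2)$, by \eqref{mult}. So is the term containing $C_2$.
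\item Inside them, replacing $M(Q_1)$ by $4\rho^{-2}(\Id+n_1\otimes n_1)$ costs $O(K^{-1}\|\nabla W\|^2)$, by (R2) and the inequalities of Sobolev and Hardy.
\item Replacing $n_1\otimes n_1$ by $n_0\otimes n_0$ and adding the normal term cost at most $C\int(|Z_1|^3+|Z_2|^3)/\rho^2$, since $|Z_i^\perp|\le C|Z_i|^2$.
\end{itemize}
With \eqref{delta} and \eqref{cubic}, this proves (iv) with $d(Q_i)+\|\nabla Z_i\|$ in place of $d(Q_i)$.

Apply this to $(Q_0,Q)$ and $(Q,Q_0)$. Since $B(Q_0,Q)+B(Q,Q_0)=\ip{\tau(Q_0)-\tau(Q)}{Q-Q_0}\le d^2$, Step 3 gives $\|\nabla Z\|^2+\fq(Z)\le Cd^2$. This proves (iv), and (i) follows from \eqref{delta}. Finally,
\[
Q-Q_0=Z\circ\Phi^{-1}+G,\qquad G=Q_0\circ\Phi^{-1}-Q_0 .
\]
So (ii) follows from \eqref{shift}, and so does (iii), with $V_1$ a cut-off of $G$ to $D_{2\lambda}$.
\end{proof}

Since $B(Q_1,Q_2)-B(Q_1,Q_0)-B(Q_0,Q_2)=\ip{\tau(Q_1)-\tau(Q_0)}{Q_2-Q_0}$, polarization of (iv) gives
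\begin{equation}\label{polar}
\fq\big(Z(Q_1),Z(Q_2)\big)=\ip{\tau(Q_0)-\tau(Q_1)}{Q_2-Q_0}+O(K^{-1/2})\big(d(Q_1)+d(Q_2)\big)^2 .
\end{equation}

\section{Decay of the dissipation}\label{s:decay}

Assume that $E_k(0)$ is bounded. By \eqref{EI}, the equations, and the theorems of Aubin--Lions and Helly, we can pass to a subsequence with the following properties on bounded time intervals. The pairs $(u_k,Q_k)$ converge to $(u,Q)$ weakly in $L^2\times H^1$, uniformly in time. Moreover $u_k(t)\to u(t)$ in $L^2$ for almost every $t$, $(\nabla u_k,H_k)\rightharpoonup(\nabla u,H)$ in $L^2$, and $E_k\to E$ pointwise. The limit $Q$ takes values in $\cS_*$, and \eqref{EI} holds. The lost energy and the dissipation rate are
\[
\mu(t)=E(t)-\tfrac12\|u(t)\|^2-F_0[Q(t)]\ge0,\qquad \cD(t)=-E'(t).
\]
Put $\cA_Q\varphi=\varphi\cdot\nabla Q-S(Q)\nabla\varphi$. For smooth divergence free $\varphi$ vanishing on $\partial\Omega$, and almost every $t$,
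\begin{equation}\label{limit}
\begin{gathered}
\partial_tQ+\cA_Qu=\Gamma H,\\
\Big|\frac d{dt}\ip u\varphi+\ip{u\cdot\nabla u}\varphi+\eta\ip{\nabla u}{\nabla\varphi}+\ip H{\cA_Q\varphi}\Big|\le C\|\varphi\|_{L^\infty}\sqrt{\mu\cD}.
\end{gathered}
\end{equation}
Indeed, by \eqref{stat} the left side of the inequality vanishes for $(u_k,Q_k)$. The only term that may survive in the limit is $\ip{H_k}{\varphi\cdot\nabla(Q_k-Q)}$. Its integral over $(s,t)$ is asymptotically at most $C\|\varphi\|_{L^\infty}(E(s)-E(t))^{1/2}(\int_s^t\mu)^{1/2}$, and we differentiate.

Almost every time is \emph{typical}, by which we mean that $u(t)\in H^1_0$, $Q_k(t)\in H^2$, and
\[
\begin{gathered}
\eta\|\nabla u\|^2+\Gamma\|H\|^2\le\cD<\infty,\qquad \Gamma\liminf_k\|H_k\|^2\le\cD,\\
\mu=\lim_kF_{L_k}[Q_k]-F_0[Q],\qquad [Q,H]=\dv[Q,\nabla Q]
\end{gathered}
\]
at that time. The second property follows from Fatou's lemma, and the last from $[Q_k,f'(Q_k)]=0$. A time $s$ is \emph{regular} if $\mu(s)=0$, $u(s)\in H^1_0$ and $Q(s)$ is a hedgehog configuration. At a time which is both typical and regular, \eqref{EL} holds.

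For a regular time $s$ we define
\[
Y(s)=1+\|\nabla u\|^2+\|\tau(Q)\|^2+\big\||u||\nabla Q|\big\|^2,\qquad \eps(s,r)^2=rY(s)+\frac{E(s)-E(s+r^2)}r .
\]
The goal of this section is the following estimate.

\begin{proposition}\label{p:decay}
Given $N$, there is $C_*$ such that the following holds for each $\theta\in(0,\frac1{10})$ and all sufficiently small $\sigma$. Let $s$ be a regular time with at most $N$ defects, and suppose that
\[
\vartheta(Q(s),r/\sigma)\le2\sigma,\qquad \eps:=\eps(s,r)\le\sigma^6,\qquad \frac{t_*-s}{r^2}\in\Big[\frac13,\frac23\Big].
\]
Then there is a regular time $s'$ with $(t_*-s')/(\theta r)^2\in[\frac13,\frac23]$ such that
\[
\eps(s',\theta r)^2\le C_*\theta\eps^2,\qquad \vartheta(Q(s'),r/\sigma)\le\vartheta(Q(s),r/\sigma)+C_*\eps^{1/3}.
\]
The defects of $Q(s')$ are those of $Q(s)$, displaced by at most $C_*r\eps$.
\end{proposition}

We need four lemmas. The first produces regular times.

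\begin{lemma}\label{l:typical}
Let $t$ be typical and $Q'\in H^1(\Omega,\cS_*)$. Suppose that
\[
R(1+\cD(t))\le\kappa^2,\qquad \|\nabla(Q(t)-Q')\|^2+\mu(t)\le\kappa^2R .
\]
If $\kappa+\vartheta(Q',R)$ is small enough, then $t$ is regular and $\vartheta(Q(t),R)\le\vartheta(Q',R)+C\kappa$.
\end{lemma}

\begin{proof}
Take a subsequence with $\Gamma\|H_k(t)\|^2\le1+\cD(t)$. By the triangle inequality, $\Theta_k(x,R)^{1/2}$ exceeds the same quantity for $Q'$ by at most $\kappa+o(1)$, uniformly in $x$. Lemma \ref{l:mono} then gives $\vartheta(Q_k(t),R)\le\vartheta(Q',R)+C\kappa$ for large $k$. Apply Proposition \ref{p:compact} in the interior and Lemma \ref{l:small} at the boundary.
\end{proof}

Fix a regular time $s$ and replace $u,Q$ by $ru(rx,s+r^2t)$, $Q(rx,s+r^2t)$. This preserves \eqref{limit}, divides $E$ and $\mu$ by $r$, and multiplies $\cD$ by $r$. In these variables we write
\[
u_0=u(0),\quad Q_0=Q(0),\quad \tau_0=\tau(Q_0),\quad \cA_0=\cA_{Q_0},\quad w=u-u_0,\quad V=Q-Q_0,
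\]
and we put $y=(rY(s))^{1/2}$. Then
\begin{equation}\label{energy}
E(t)-E(0)=\ell(t)+\tfrac12\|w\|^2+B(Q_0,Q(t))+\mu(t),\qquad \ell:=\ip{u_0}w-\ip{\tau_0}V .
\end{equation}

For $\Lambda\ge1$, let $\Pi_\Lambda$ be the spectral projection onto eigenvalues at most $\Lambda^2$. For velocities we use the Stokes operator, and for tensors the Neumann Laplacian. Uniformly in $r$, we have $\|(1-\Pi_\Lambda)g\|\le\Lambda^{-1}\|\nabla g\|$, and velocities $\varphi$ and tensors $\Psi$ in the range of $\Pi_\Lambda$ satisfy
\[
\|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{H^1}\le C\Lambda\|\nabla\varphi\|,\qquad \|\Psi\|_{H^1}\le C\Lambda\|\Psi\| .
\]
Let $\fe^2=\sup_{[0,t_1]}(\|w\|^2+\|\nabla V\|^2+\mu)$, where $t_1\le1$. For such $\varphi,\Psi$ and almost every $t\le t_1$, \eqref{limit} and Sobolev's inequality give
\begin{equation}\label{frozen}
\begin{aligned}
\Big|\frac d{dt}\ip w\varphi+\ip{u\cdot\nabla u}\varphi+\eta\ip{\nabla u}{\nabla\varphi}+\ip H{\cA_0\varphi}\Big|&\le C\Lambda\fe\sqrt\cD\,\|\nabla\varphi\|,\\
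\Big|\frac d{dt}\ip V\Psi+\ip{\cA_0u-\Gamma H}\Psi\Big|&\le C\Lambda\fe\sqrt\cD\,\|\Psi\| .
\end{aligned}
\end{equation}
Since $\ip{u\cdot\nabla u}\varphi=-\ip{u\cdot\nabla\varphi}{u-\varphi}$, we also have
\begin{equation}\label{conv}
|\ip{u\cdot\nabla u}\varphi|\le C\min\big\{\cD\|\varphi\|_{H^1},\ \Lambda\sqrt\cD\,\|\nabla\varphi\|\,\|u-\varphi\|\big\}.
\end{equation}
The norm $\|u_0\|$ is not controlled by $y$. However, if $Q_0$ is $K$-regular, then by \eqref{mult} the field $\varphi_\Lambda=\Pi_\Lambda u_0$ satisfies
\begin{equation}\label{uzero}
\|u_0-\varphi_\Lambda\|_{H^1}+\|\nabla\varphi_\Lambda\|+\big\||\varphi_\Lambda||\nabla Q_0|\big\|\le Cy .
\end{equation}

\begin{lemma}\label{l:rough}
Let $Q_0$ be $K$-regular with $K$ large, and suppose that $y^2+\int_0^{t_1}\cD\le\eps^2\le1$. Then, on $[0,t_1]$,
\[
\|V\|\le C\eps,\qquad \fe\le C\eps^{1/3},\qquad |\ell|\le Cy,\qquad\text{and}\quad \|w\|_{H^1}\le C(\eps+\sqrt\cD)\ \text{ a.e.}
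\]
\end{lemma}

\begin{proof}
By \eqref{frozen}, \eqref{conv} and \eqref{mult}, $\|\Pi_1w\|\le C\eps(1+\fe)$. Hence $\|w\|_{H^1}\le C\eps(1+\fe)+C\sqrt\cD$. Next,
\[
\partial_tV+u\cdot\nabla V=\Gamma H+S(Q)\nabla u-u_0\cdot\nabla Q_0-w\cdot\nabla Q_0 .
\]
Multiplying by the bounded function $V$ and using \eqref{mult}, we get $\|V\|\le C\eps(1+\fe)$. Testing \eqref{frozen} with $\varphi_1$ and using \eqref{conv} and \eqref{uzero}, we get $|\ell|\le Cy(1+\fe)$. Since $V$ is bounded, $\int|V|^2|x-x_l|^{-2}\le C\|V\|^{2/3}$. So \eqref{B} and \eqref{mult} give
\[
2B(Q_0,Q(t))\ge\|\nabla V\|^2-C\|V\|^{2/3}-CK^{-2}\|V\|_{H^1}^2 .
\]
The left side of \eqref{energy} is nonpositive. Therefore
\[
\fe^2\le C\eps^{2/3}(1+\fe)+CK^{-2}(\eps^2+\fe^2),
\]
and all the estimates follow.
\end{proof}

The next lemma starts the iteration. It is the only place where the global minimality of the hedgehog is needed. We state it in the original variables.

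\begin{lemma}\label{l:start}
Given $N$ and $\gamma>0$, the following holds for all small $\sigma'$. If $s$ is a regular time with at most $N$ defects, $\vartheta(Q(s),r/\sigma')\le\sigma'$ and $rY(s)\le\sigma'^2$, then $\eps(s,r)\le\gamma$.
\end{lemma}

\begin{proof}
Take a sequence with $\sigma'\to0$ and rescale. By Proposition \ref{p:regular}, $Q_0$ is $K$-regular with $K\to\infty$. Let $t_1\le1$ be maximal with $\int_0^{t_1}\cD\le\frac12$. By Lemma \ref{l:rough} and \eqref{energy}, $V(t_1)$ is bounded in $H^1$ and
\[
E(0)-E(t_1)\le Cy-B(Q_0,Q(t_1)).
\]
Translate $x_l$ to the origin. Along a subsequence, $Q_0$ tends in $H^1_{\rm loc}(\RR^3)$ to a hedgehog $Q^l$, and $V(t_1)$ tends weakly and almost everywhere to some $V_l\in H^1(\RR^3)$ with $Q^l+V_l\in\cS_*$. By \eqref{mult}, the potential term in \eqref{B} is $O(\rho^{-2})+o(1)$ outside the balls $B_\rho(x_l)$. Inside them it converges. Hence, by Lemma \ref{l:hedge}(a),
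\[
\liminf2B(Q_0,Q(t_1))\ge\sum_l\int_{\RR^3}|\nabla V_l|^2-\tr(M(Q^l)V_l^2)\ge0 .
\]
Thus $E(0)-E(t_1)\to0$, which also forces $t_1=1$ eventually.
\end{proof}

The last lemma extracts regularity in time from an identity between two times. For $g:(0,1)\to\mathcal X$ we write $g[\phi]=\int\phi g\,dt$.

\begin{lemma}\label{l:abstract}
Consider a sequence of the following objects, with the index omitted: Hilbert spaces $\cV$ and $\mathcal X$, a bilinear form $\fb$ and a linear form $\ff$ on $\cV$, and functions $q\in L^2(0,1;\cV)$ and $X\in L^2(0,1;\mathcal X)$. Suppose that $\fb$, $\ff$ and $q$ have norms at most $C_0$, and that
\begin{equation}\label{garding}
\|q[\phi]\|^2\le C_0\big(\fb(q[\phi],q[\phi])+\|X[\phi]\|^2\big)\qquad\text{for all }\phi\in C_c^\infty(0,1).
\end{equation}
Put $\cK(t,t')=\ff(q(t'))-\fb(q(t),q(t'))$, and suppose that
\begin{equation}\label{twotime}
\big(X(t),X(t')\big)-\int_0^t\cK(t'',t')\,dt''\to0\qquad\text{in }L^1((0,1)^2).
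\end{equation}
Then every weak $L^2$ limit of $\cK$ is bounded on $(\frac14,\frac34)^2$ by a constant depending only on $C_0$.
\end{lemma}

\begin{proof}
Let a bar denote mollification in time, with a fixed width less than $\frac1{16}$. Mollify \eqref{twotime} in both variables, apply $\partial_t\partial_{t'}$ or $\partial_t^2\partial_{t'}$, and put $t'=t$. Uniformly on $(\frac18,\frac78)$ this gives
\[
\|\bar X'\|^2=\ff(\bar q')-\fb(\bar q,\bar q')+o(1),\qquad \frac12\frac d{dt}\|\bar X'\|^2=-\fb(\bar q',\bar q')+o(1).
\]
Let $0\le\zeta\in C_c^\infty(\frac18,\frac78)$ equal $1$ on $[\frac14,\frac34]$. By \eqref{garding} and these two identities,
\[
\int\zeta^2\|\bar q'\|^2\le C_0\int(\zeta\zeta'+\zeta^2)\|\bar X'\|^2+o(1)\le C\int\zeta(1+\|\bar q\|)\|\bar q'\|+o(1).
\]
Hence $\int\zeta^2\|\bar q'\|^2\le C+o(1)$, and $\|\bar q\|\le C+o(1)$ on $[\frac14,\frac34]$. So every mollification of the limit kernel is bounded there by a constant independent of the width.
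\end{proof}

\begin{proof}[Proof of Proposition \ref{p:decay}]
Rescale, fix $\theta$, and consider any sequence of configurations as in the statement with $\sigma\to0$. It suffices to obtain the conclusion along a subsequence. Below, $C$ does not depend on $\theta$, and $o(1)$ refers to the sequence. Put $K=K(\sigma)$ and $d(t)=\eps+\sqrt{\cD(t)}$, so that $\int_0^1d^2\le C\eps^2$. Lemma \ref{l:rough} applies with $t_1=1$.

\smallskip\noindent\underline{Step 1:} Good times. Let $\cG$ be the set of typical $t\in(0,1)$ with $\cD(t)\le\eps$. Its complement has measure at most $\eps$. For $t\in\cG$, Lemma \ref{l:typical} applies in the original variables with $Q'=Q(s)$, $R=r/\sigma$ and $\kappa=C\eps^{1/3}$. So $t$ is regular, and $\vartheta$ has increased by at most $C\eps^{1/3}\le\sigma$. By Proposition \ref{p:regular}, $Q(t)$ belongs to the class $\mathcal U$ of Section \ref{s:expansion}, with $d(Q(t))\le Cd(t)\le C\sqrt\eps$. Define
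\[
X(t)=\big(w(t),\mathbf 1_\cG(t)Z(Q(t))\big)\in\mathcal X=L^2\times(H^1_0,\fq),\qquad p(t)=\big(w(t),\tau_0-H(t)\big)\in\cV,
\]
where $\cV$ is the product of the divergence free fields in $H^1_0$, with the full $H^1$ norm, and $L^2$. Then $\|X(t)\|+\|p(t)\|_\cV\le Cd(t)$.

\smallskip\noindent\underline{Step 2:} Removal of high frequencies. On $\cV$ consider the forms
\begin{align*}
\fb\big((w,G),(\varphi,\Psi)\big)&=\eta\ip{\nabla w}{\nabla\varphi}+\Gamma\ip G\Psi+\ip{\cA_0w}\Psi-\ip G{\cA_0\varphi},\\
\ff(\varphi,\Psi)&=-\eta\ip{\nabla u_0}{\nabla\varphi}-\ip{\tau_0}{\cA_0\varphi}+\ip{\Gamma\tau_0-\cA_0u_0}\Psi .
\end{align*}
By \eqref{mult}, their norms are at most $C$ and $C\eps$. We claim that
\begin{equation}\label{hilo}
\big|\fb\big((1-\Pi_{\Lambda^4})p,\Pi_\Lambda p'\big)\big|\le C(\Lambda^{-1}+K^{-1})\|p\|_\cV\|p'\|_\cV\qquad(p,p'\in\cV).
\end{equation}
Write the two arguments as $(w,G)$ and $(\varphi,\Psi)$. The first two terms of $\fb$ vanish by orthogonality. Integration by parts and \eqref{mult} bound the third by $C\|w\|\|\Psi\|_{H^1}$, which suffices. For the fourth, split $\cA_0\varphi$ using smooth cut-offs on $\varphi\cdot\nabla Q_0$, at distances $\Lambda^{-4}$ and $K$ from the defects. The inner piece has $L^2$ norm at most $C\Lambda^{-2}\|\varphi\|_{L^\infty}$, and the outer piece at most $CK^{-1}\|\varphi\|_{H^1}$. By (R2) and \eqref{mult}, the gradient of the rest has norm at most $C\Lambda^3\|\varphi\|_{H^1}$, and pairing it with $G$ gains a factor $\Lambda^{-4}$. This proves \eqref{hilo}.

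The $\Pi_\Lambda$ are orthogonal projections in $\cV$. Consider the values $\Lambda=2^{4^i}$ with $m\le i<2m$, where $m\to\infty$ slowly. By the pigeonhole principle, one of them satisfies
\[
\Lambda\to\infty,\qquad \Lambda\le K,\qquad \Lambda\eps^{1/3}\to0,\qquad \int_0^1\|(\Pi_{\Lambda^4}-\Pi_\Lambda)p\|_\cV^2=o(\eps^2).
\]
Put $q=\Pi_\Lambda p$, and define $\cK$ as in Lemma \ref{l:abstract}. Testing \eqref{frozen} with $q(t')$ and using \eqref{conv} and \eqref{hilo}, we get
\begin{equation}\label{dyn}
\ip{(w,V)(t)}{q(t')}=\int_0^t\cK(t'',t')\,dt''+o(\eps)\,d(t').
\end{equation}

\smallskip\noindent\underline{Step 3:} The two-time identity. Let $t,t'\in\cG$. By \eqref{polar},
\[
\big(X(t),X(t')\big)=\ip{w(t)}{w(t')}+\ip{V(t)}{\tau_0-\tau(Q(t'))}+o(1)\big(d(t)+d(t')\big)^2 .
\]
We may replace $\tau(Q(t'))$ by $H(t')$. Indeed, their difference is normal at $Q(t')$, the normal part of $V(t)$ there is $O(|V(t)|^2+|V(t')|^2)$, and $\|V\|_{L^4}^2\le C\|V\|^{1/2}\|\nabla V\|^{3/2}\le Cd^{5/4}$ by Proposition \ref{p:exp}(ii). We may then replace $p(t')$ by $q(t')$, because Proposition \ref{p:exp}(iii) gives
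\begin{equation}\label{tail}
\|(1-\Pi_\Lambda)(w,V)(t)\|\le C\Lambda^{-1/2}d(t)\qquad(t\in\cG).
\end{equation}
With \eqref{dyn} we conclude that
\begin{equation}\label{main}
\big(X(t),X(t')\big)=\int_0^t\cK(t'',t')\,dt''+o(1)\big(d(t)+d(t')\big)^2\qquad(t,t'\in\cG).
\end{equation}
Off $\cG\times\cG$, the left side and the integral are $O(d(t)d(t'))$, which integrates there to $o(\eps^2)$. Inequality \eqref{garding} holds because the two coupling terms in $\fb$ cancel on the diagonal. So Lemma \ref{l:abstract} applies to $X/\eps$, $q/\eps$ and $\ff/\eps$. All weak limits of $\cK/\eps^2$ are therefore bounded by $C$ on $(\frac14,\frac34)^2$.

\smallskip\noindent\underline{Step 4:} Conclusion. Let $J=[t_*-\theta^2,t_*+\theta^2]$, and let $J_-$ and $J_+$ be the adjacent intervals of length $\theta^2$. All three lie in $(\frac14,\frac34)$. For $t\in J_-\cap\cG$ and $t'\in J_+\cap\cG$, put $\Delta=E(t)-E(t')$. By \eqref{energy}, Proposition \ref{p:exp}(iv), and \eqref{main} at the four pairs formed from $t$ and $t'$,
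\[
\Delta=\ell(t)-\ell(t')-\frac12\int_t^{t'}\big(\cK(t'',t)+\cK(t'',t')\big)dt''+o(1)\big(d(t)+d(t')\big)^2 .
\]
By \eqref{uzero} and \eqref{tail}, we may replace $u_0$ and $\tau_0$ in $\ell$ by their projections under $\Pi_\Lambda$, with an error of the same type. Testing \eqref{frozen} with these projections, and using \eqref{conv} and \eqref{uzero}, we bound the resulting difference by
\[
C\eps\int_t^{t'}d+o(\eps^2)\le C\theta^2\eps^2+C\theta\eps\Delta^{1/2}+o(\eps^2)\le C\theta^2\eps^2+\tfrac12\Delta+o(\eps^2).
\]
Now average over $t$ and $t'$. Along a subsequence, $t_*$ converges and $\cK/\eps^2$ converges weakly. By Step 3, the average of the integral of $\cK$ is at most $(C\theta^2+o(1))\eps^2$ in absolute value. Since $E$ is monotone, we eventually have
\begin{equation}\label{drop}
E(t_*-\theta^2)-E(t_*+\theta^2)\le C\theta^2\eps^2 .
\end{equation}
Hence there is a typical $s'$ with $(t_*-s')/\theta^2\in[\frac13,\frac23]$ and $\cD(s')\le C\eps^2$. It belongs to $\cG$. At this time, \eqref{mult} and \eqref{uzero} give
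\[
\big\||u||\nabla Q|\big\|\le C\|u-\varphi_1\|_{H^1}+\|\varphi_1\|_{L^\infty}\|\nabla V\|+\big\||\varphi_1||\nabla Q_0|\big\|\le C\eps .
\]
In the original variables, $rY(s')\le C\eps^2$. With \eqref{drop} this gives $\eps(s',\theta r)^2\le C\theta\eps^2$. The other assertions follow from Step 1 and Proposition \ref{p:exp}(i).
\end{proof}

\section{Convergence to flows with hedgehogs}\label{s:proofs}

We keep the subsequence and the weak limit of Section \ref{s:decay}. All three theorems follow from one criterion.

\begin{proposition}\label{p:criterion}
Given $N$, the following holds for all small $\sigma$. Let $s$ be a regular time with $N'\le N$ defects, $\vartheta(Q(s),r/\sigma)\le\sigma$ and $\eps:=\eps(s,r)\le\sigma^6$. Then $(u_k,Q_k)$ converges to a flow with $N'$ hedgehogs on $I=[s+\frac13r^2,s+\frac23r^2]$. For $t\in I$ we have $|x_l(t)-x_l(s)|\le Cr\eps$, and $|Q(t)-Q(s)|\le C\eps^{1/4}$ outside the balls $B_r(x_l(t))$.
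\end{proposition}

\begin{proof}
Fix $\theta$ with $C_*\theta\le\theta^{2/3}$, and put $r_j=\theta^jr$ and $\eps_j=\theta^{j/3}\eps$. For $t\in I$, Proposition \ref{p:decay} gives regular times $s_0=s,s_1,s_2,\dots$ with
\[
\frac{t-s_j}{r_j^2}\in\Big[\frac13,\frac23\Big],\qquad \eps(s_j,r_j)\le\eps_j,\qquad \vartheta(Q(s_j),r_j/\sigma)\le\sigma+C_*\sum_{i<j}\eps_i^{1/3}\le2\sigma .
\]
Each $Q(s_j)$ is $K(\sigma)$-regular at scale $r_j$. By Lemma \ref{l:rough}, for $|t'-t|\le r_j^2/3$,
\begin{equation}\label{chain}
\begin{gathered}
\|u(t')-u(s_j)\|^2+\|\nabla(Q(t')-Q(s_j))\|^2+\mu(t')\le Cr_j\eps_j^{2/3},\\
\|Q(t')-Q(s_j)\|\le Cr_j^{3/2}\eps_j .
\end{gathered}
\end{equation}
Thus $\mu=0$ on $I$, and $(u,Q)$ is continuous in $L^2\times H^1$. The monotone functions $E_k$ then converge uniformly on $I$ to the continuous function $E$. Together with uniform weak convergence this gives (i) of Definition \ref{d:conv}. If $t$ is typical, Lemma \ref{l:typical} with $Q'=Q(s_j)$, $R=r_j/\sigma$ and $j$ large shows that $t$ is regular. Hence (ii) follows from \eqref{limit} and \eqref{stat}.

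The defects of $Q(s_j)$ converge to points $x_l(t)$, with $|x_l(t)-x_l(s_j)|\le Cr_j\eps_j$. By (R1) at time $s$, these points are distinct and interior. Outside the balls $B_{r_j}(x_l(t))$, each $Q(s_i)$ with $i\ge j$ has local $C^{1/2}$ seminorm at most $Cr_i^{-1/2}$. Interpolating with \eqref{chain} gives $|Q(s_{i+1})-Q(s_i)|\le C\eps_i^{1/4}$ there. Consequently
\[
|Q(t)-Q(s_j)|\le C\eps_j^{1/4}\qquad\text{outside }\bigcup_lB_{r_j}(x_l(t)).
\]
So $Q(t)$ is continuous away from the $x_l(t)$. It is uniformly close to a hedgehog on $\partial B_{2r_j}(x_l(t))$ for every $j$, and thus has degree $\pm1$ there. In particular the $x_l(t)$ do not depend on the choice of the $s_j$, and (iv) holds.

Finally, let $t'\in I$ with $|t'-t|\le r_j^2/3$, and let $s_j'$ be the times attached to $t'$. By \eqref{chain}, $\|Q(s_j)-Q(s_j')\|\le Cr_j^{3/2}\eps_j$. The same interpolation gives joint continuity of $Q$ away from the trajectories. Proposition \ref{p:exp}(i) gives
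\[
|x_l(t)-x_l(t')|\le Cr_j\eps_j=C\eps\,r^{-1/3}(r_j^2)^{2/3},
\]
which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{data}, the time $0$ is regular, and $Y(0)<\infty$ by \eqref{mult}. Take $\sigma$ from Proposition \ref{p:criterion}, and $\sigma'\le\sigma$ from Lemma \ref{l:start} with $\gamma=\sigma^6$. Choose $r_0$ so that
\begin{equation}\label{rzero}
\vartheta(Q_0,r_0/\sigma')\le\sigma',\qquad r_0Y(0)\le\sigma'^2 .
\end{equation}
Then Proposition \ref{p:criterion} applies with $s=0$ and every $r\le r_0$. The corresponding intervals overlap and cover $(0,T]$, where $T=r_0^2/2$. By Lemma \ref{l:start}, $\eps(0,r)\to0$ as $r\to0$. So \eqref{chain} and the last assertion of Proposition \ref{p:criterion} give the required continuity of $(u,Q)$ and of the $x_l$ at $t=0$. In particular $E$ is continuous on $[0,T]$, and the convergence is uniform on this interval.
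\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The set $\mathfrak M$ of minimizers of $F_0$ consists of hedgehog configurations, and every minimizing sequence subconverges in $H^1$ to one of them. By this compactness and Lemma \ref{l:mono}, $\sup_{\mathfrak M}\vartheta(\cdot,R)\to0$ as $R\to0$. By Proposition \ref{p:regular} and (R1), the number of defects on $\mathfrak M$ is bounded. Use this bound to fix $\sigma$ and $\sigma'$ as in the preceding proof. We next choose $r$ small, and then $\delta_0$ small depending on $r$.

For all $t$ we have $\mu(t)+\frac12\|u(t)\|^2\le\delta_0$ and $E(0)-E(t)\le\delta_0$. Moreover, the $H^1$ distance from $Q(t)$ to $\mathfrak M$ tends to zero with $\delta_0$, uniformly in $t$.

(a) Given $t\ge r^2$, choose a typical $s$ with $(t-s)/r^2\in(\frac13,\frac23)$ and $\cD(s)\le1$. Apply Lemma \ref{l:typical} with $R=r/\sigma$, $\kappa^2=2R$, and $Q'$ a nearest minimizer. It shows that $s$ is regular and $\vartheta(Q(s),r/\sigma)\le\sigma$. By Propositions \ref{p:regular} and \ref{p:exp}(i), $Q(s)$ has as many defects as $Q'$. By \eqref{mult},
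\[
\eps(s,r)^2\le C(r+\delta_0/r)\le\sigma^{12}.
\]
Proposition \ref{p:criterion} gives the conclusion in a neighbourhood of $t$, and hence on $[r^2,\infty)$.

(b) If $r$ is small depending also on $M$, then Lemma \ref{l:mono} and the closeness of $Q_0$ to $\mathfrak M$ give $\vartheta(Q_0,2r/\sigma')\le\sigma'$. As in (a), $Q_0$ has as many defects as a nearest minimizer, and $rY(0)\le C(r+rM^2+\delta_0/r)$. So \eqref{rzero} holds with $r_0=2r$, and the proof of Theorem \ref{T1} covers $[0,2r^2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Here $\iota(x/|x|)$ is the only minimizer of $F_0$ \cite{BCL,BZ}, and its energy is $4\pi$. For $Q\in H^2(B_1,\cS_0)$, testing \eqref{stat} with $x$ gives
\[
\ip H{x\cdot\nabla Q}=\int_{B_1}\Big(\frac12|\nabla Q|^2+\frac3Lf(Q)\Big)+\frac12\int_{\partial B_1}|\partial_rQ|^2-4\pi .
\]
Therefore $F_L[Q]-4\pi\le\|H\|\sqrt{2F_L[Q]}$. With \eqref{EI} and Poincar\'e's inequality, the nonincreasing function $g_k=E_k-4\pi$ satisfies
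\[
-g_k'\ge c\min\{g_k,g_k^2\}\qquad\text{almost everywhere on }\{g_k>0\},
\]
where $c$ is independent of $k$ and of the data. Hence $g_k(t)\le\delta$ for $t\ge C\log(2+E_k(0))+C/\delta$. For a suitable constant in the statement, we get $E_k(t_k-1)\le4\pi+\delta_0$. The proof of Theorem \ref{T2}(a) does not use equality of the energies at the initial time, so it applies to the solutions shifted by $t_k-1$. It gives convergence to a flow with one hedgehog.

The limit satisfies $E(t)-4\pi\le C/(1+t)$. By uniqueness of the minimizer, $(u,Q)(t)\to(0,\iota(x/|x|))$ in $L^2\times H^1$. For large $t$ the radius $r$ in the proof of Theorem \ref{T2} can be taken arbitrarily small. Propositions \ref{p:exp}(i) and \ref{p:criterion} then give $|x_1(t)|\le Cr$, so $x_1(t)\to0$.
\end{proof}

\end{document}
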